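\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thmintro}{Theorem}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
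\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\title[Cohomology below the rank]{Supersingular Representations with Cohomology below the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 11F27, 14K25}

\begin{document}

\begin{abstract}
Over a field of characteristic different from $p$, a cuspidal representation of a simple $p$-adic group of rank $r$ has no cohomology in degrees less than $r$. For complex coefficients this is part of the vanishing theorem of Garland and Casselman. We show that it fails in characteristic $p$, for every $p$ and every $r\ge2$. There is a quasi-split special unitary group $G$ of rank $r$ with irreducible admissible supersingular representations $\pi$ and $\pi'$ such that $\HH^1(G,\pi)\neq0$ and $\Ext^1_G(\pi',\one)\neq0$. The second non-vanishing also occurs for the split groups $\SL_3(\QQ_2)$ and $\mathrm G_2(\QQ_2)$.

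As an application we obtain, in every rank, non-split extensions between supersingular representations and principal series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}
Let $G$ be the group of points of a simply connected, almost simple group of relative rank $r\ge1$ over a finite extension of $\QQ_p$. Building on work of Garland \cite{Garland}, Casselman \cite{Casselman} showed that the only irreducible complex representations of $G$ with non-zero cohomology are the generalized Steinberg representations; see also \cite[Chapter~X]{BW}.

In positive characteristic $\ell\neq p$ a cuspidal representation $\pi$ may have cohomology, but only from degree $r$ on:
\[
\HH^i(G,\pi)=0=\Ext^i_G(\pi,\one)\qquad\text{for all $i<r$.}\tag{$*$}
\]
To see this, consider the exact sequence
\[
0\to\one\to\bigoplus_{P\text{ maximal}}\Ind_P^G\one\to\dotsb\to\Ind_B^G\one\to\St\to0,
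\]
which has $r$ induced terms. Jacquet functors are exact, so $\pi$ has no $\Ext$-groups with these terms, and $\Ext^i_G(\pi,\one)=\Ext^{i-r}_G(\pi,\St)$. Passing to the contragredient gives the other half of $(*)$.

This leaves the natural characteristic $p$, where the role of cuspidal representations is played by the supersingular ones \cite{AHHV}. Here Jacquet functors are not exact and there is no contragredient, and one may ask whether $(*)$ survives. For $r\ge2$ the case $i=1$ asks whether the trivial representation is isolated from the supersingular ones.

The known results on cohomology and extensions of supersingular representations are mostly in rank one. Fust \cite{Fust} proved that supersingular representations of $\GL_2(\QQ_p)$ have no $\SL_2(\QQ_p)$-cohomology at all. For $\GL_2$ over larger fields, Hu \cite{Hu} and Hu--Wang \cite{HW} found non-split extensions between supersingular representations and principal series; these lie in degree $1=r$ and so do not bear on $(*)$. In higher rank, Kozio{\l} \cite{Koziol} found supersingular Hecke modules in the first pro-$p$ Iwahori cohomology of principal series, and obtained a necessary condition for such extensions to exist. We know of no earlier result that decides $(*)$ in rank at least two.

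\subsection{Main results}
Let $k=\overline{\FF}_p$ be the field of coefficients. Put $E=\QQ_p(\mu_{2p})$, let $a\mapsto\bar a$ be the involution of $E$ that inverts $\mu_{2p}$, and let $F$ be its fixed field. Write $d=[F:\QQ_p]$, so that $d=(p-1)/2$ for odd $p$ and $d=1$ for $p=2$. We denote the Gelfand--Kirillov dimension by $\GK$.

\begin{thmintro}[Theorem~\ref{thm:unitary}]\label{A}
Let $p$ be any prime, let $n\ge3$, and let
\[
G=\{g\in\SL_n(E)\mid{}^t\bar g\,g=1\}.
\]
There exist irreducible admissible supersingular $k$-representations $\pi$ and $\pi'$ of $G$, with $\GK$ at most $(n-1)d$, such that
\[
\HH^1(G,\pi)\neq0\qquad\text{and}\qquad\Ext^1_G(\pi',\one)\neq0.
\]
\end{thmintro}

For $n=2r+1$ the group $G$ is quasi-split of rank $r$ over $F$. Thus both halves of $(*)$ fail in degree one, however large the rank is.

The proof uses the mod $p$ Weil representation $W$ introduced by Shin \cite{Shin}, which rests on Mumford's theta groups. We take it on a power of the Jacobian of an Artin--Schreier curve. The ambient unitary group then has a central element $\zeta$ of order $p$, which acts on the abelian variety with a single fixed point. We show that the Tate cohomology of $\zeta$ on $W$ is a line, and this gives a trivial subquotient of $W$. For the use of Smith theory in modular representation theory, compare Treumann--Venkatesh \cite{TV}. We then bound the size of $W$, by an analogue for group schemes of the lattice model arguments in \cite[Chapitre~5]{MVW}. The bound forces the neighbours of the trivial subquotient to be supersingular.

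The failure of $(*)$ is not confined to non-split groups.

\begin{thmintro}[Theorem~\ref{thm:split}]\label{B}
Let $p=2$, and let $G$ be $\SL_3(\QQ_2)$ or $\mathrm G_2(\QQ_2)$. There exists an irreducible admissible supersingular $k$-representation $\pi'$ of $G$ with $\Ext^1_G(\pi',\one)\neq0$.
\end{thmintro}

Here $\pi'$ is found among the functions on the quotient of $G$ by a lattice, as in the existence proof of Herzig--Kozio{\l}--Vign\'eras \cite{HKV}. We use the chamber-transitive lattices of K\"ohler--Meixner--Wester \cite{KMW} and Kantor \cite{Kantor}.

In Corollary~\ref{cor:jacquet} we deduce that the representations $\pi'$ of both theorems have non-split extensions with $\Ind_P^G\one$ for every proper parabolic subgroup $P$. Their first derived Jacquet modules are therefore all non-zero, which is where the proof of $(*)$ breaks down.

Our methods use special features of these groups. We do not know whether $(*)$ fails for every $G$ of rank at least two, for instance for $\SL_3(\QQ_p)$ with $p$ odd.

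\subsection{Organization of the paper}
Section~\ref{s:prelim} contains a criterion for supersingularity and a lemma that turns a trivial subquotient into an extension. The representation $W$ is studied in \S\ref{s:weil}; the two main points are Propositions~\ref{prop:tate} and~\ref{prop:adm}. The theorems are proved in \S\ref{s:appl}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}
Representations of $p$-adic Lie groups are smooth and have coefficients in $k$, and $\Ext$-groups are taken in the smooth category. By \cite{Fust}, $\HH^i(G,V)=\Ext^i_G(\one,V)$ is the continuous cohomology. Dimensions of $p$-adic manifolds are taken over $\QQ_p$. We write $V(G)$ for the span of the vectors $gv-v$ with $g\in G$ and $v\in V$, and $V_G=V/V(G)$.

A representation is admissible as soon as one open pro-$p$ subgroup has finite-dimensional invariants. Iwasawa algebras are noetherian, so admissible representations are artinian and their subquotients are admissible.

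\subsection{Dimension and supersingularity}
\subsubsection{}
Let $G$ be a $p$-adic Lie group, let $K$ be a uniform open subgroup, and put $K_j=K^{p^j}$. For a non-zero admissible $V$ there is an integer $c=\GK V$ such that $p^{-jc}\dim_kV^{K_j}$ stays between two positive constants. It is the dimension of the associated graded module of the $k[[K]]$-module dual to $V$; see \cite[Proposition~2.18]{EP}. In a short exact sequence, the $\GK$ of the middle term is the maximum of those of the outer terms.

\begin{lem}\label{lem:torus}
Let $S\subseteq G$ be a compact subgroup. A non-zero representation $V$ of $G$ that is admissible for $S$ is admissible for $G$, and $\GK V\le\dim S$.
\end{lem}
\begin{proof}
The restriction of $V$ to $S$ embeds into $C^\infty(S,k)^b$ for some $b$. Hence $\dim_kV^{K_j}\le b\,[S:S\cap K_j]=O(p^{j\dim S})$.
\end{proof}

\subsubsection{}\label{sss:classification}
Now let $G$ be the group of points of a simply connected, almost simple, isotropic group over a finite extension of $\QQ_p$. Then $G$ is perfect, compactly generated, and generated by the conjugates of the unipotent radical of any proper parabolic subgroup \cite[\S7.2]{PR}.

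We use the following form of the classification of Abe--Henniart--Herzig--Vign\'eras \cite{AHHV}. An irreducible admissible representation of $G$ is supersingular if and only if it is not a subquotient of $\Ind_P^G\rho$ for any proper parabolic subgroup $P$ and any irreducible admissible representation $\rho$ of its Levi quotient. If it is neither supersingular nor trivial, then for some proper $P$ it is isomorphic either to such an $\Ind_P^G\rho$ or to
\[
\St_P=\Ind_P^G\one\Big/\sum_{Q\supsetneq P}\Ind_Q^G\one.
\]

\begin{lem}\label{lem:small}
Let $\pi\not\cong\one$ be an irreducible admissible representation of $G$. If $\GK\pi<\dim G/P$ for every proper parabolic subgroup $P$, then $\pi$ is supersingular.
\end{lem}
\begin{proof}
The number of double cosets $PgK_j$ is comparable to $p^{j\dim G/P}$. As $K_j$ is pro-$p$, each of them supports a non-zero $K_j$-invariant vector of $\Ind_P^G\rho$. Thus $\GK\Ind_P^G\rho\ge\dim G/P$, with equality for $\rho=\one$. Since $\dim G/Q<\dim G/P$ for $Q\supsetneq P$, we also get $\GK\St_P=\dim G/P$. Now apply \S\ref{sss:classification}.
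\end{proof}

\subsection{Extensions with the trivial representation}

\begin{lem}\label{lem:ext}
Let $\wt G$ be a $p$-adic Lie group and $G$ a closed normal subgroup that is perfect and compactly generated. Let $V$ be an admissible representation of $\wt G$ that has $\one$ as a subquotient.
\begin{enumerate}[label=(\alph*)]
\item If $V^G=0$, then $V$ has an irreducible subquotient $\tau$ with $\tau^G=0$ and $\HH^1(G,\tau)\neq0$.
\item If $V_G=0$, then $V$ has an irreducible subquotient $\tau$ with $\tau^G=0$ and $\Ext^1_G(\tau,\one)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Subrepresentations are taken with respect to $\wt G$. Since $G$ is normal, $Y^G$ and $Y(G)$ are subrepresentations of any representation $Y$.

(a) Choose $V_1\subseteq V$ minimal with $(V_1)_G\neq0$, and put $V_2=V_1(G)$. Then $V_2\neq0$, because $V^G=0$. By minimality, $(V_2)_G=0$, and $V_1$ is generated by any $v\in V_1\smallsetminus V_2$. Hence $V_2$ is generated by the vectors $gv-v$, where $g$ runs through a compact generating set of $G$. There are only finitely many of these, so $V_2$ has an irreducible quotient $\tau$. As $\tau_G=0$, we have $\tau^G=0$.

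Let $Y$ be the quotient of $V_1$ that is an extension of $V_1/V_2$ by $\tau$. If $\HH^1(G,\tau)=0$, then $Y^G$ maps onto $V_1/V_2$. The preimage of $Y^G$ in $V_1$ is then a proper subrepresentation with non-zero $G$-coinvariants, contrary to the choice of $V_1$.

(b) By Zorn's lemma, $V$ has a quotient $V_1$ that contains a copy of $\one$ lying in every non-zero subrepresentation. Since $V_G=0$, we have $V_1^G\neq V_1$. Let $\tau=Y/V_1^G$ be an irreducible subrepresentation of $V_1/V_1^G$. If the class of $y\in Y$ is fixed by $G$, then $g\mapsto gy-y$ is a homomorphism from $G$ to $V_1^G$, and so vanishes. Hence $\tau^G=0$.

Suppose $\Ext^1_G(\tau,\one)=0$. Then every linear form on $V_1^G$ extends to a $G$-invariant form on $Y$, so that $Y(G)\cap V_1^G=0$. This is impossible, because $Y(G)$ is non-zero and therefore contains $\one$.
\end{proof}

\section{The Weil representation modulo \texorpdfstring{$p$}{p}}\label{s:weil}

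\subsection{Setup}
\subsubsection{}
Let $C$ be the smooth projective curve over $k$ with affine equation
\[
y^p-y=x^2\quad\text{if $p$ is odd},\qquad y^2+y=x^3\quad\text{if $p=2$}.
\]
It has genus $d$ and one point $\infty$ at infinity. Let $\zeta$ be the automorphism $(x,y)\mapsto(x,y+1)$. The quotient of $C$ by $\zeta$ is rational, so $1+\zeta+\dotsb+\zeta^{p-1}=0$ on the Jacobian $J$. For $p=2$, the map $(x,y)\mapsto(x+1,y+x+c)$ with $c^2+c=1$ is a square root of $\zeta$.

In all cases $\ZZ[\mu_{2p}]$ therefore acts on $J$. Automorphisms of $C$ preserve the canonical polarization, so the Rosati involution induces $a\mapsto\bar a$. The ring of integers $\OO$ of $E$ acts on $J[p^\infty]$. The \'etale part of $J[p^\infty]$ has height at most $d<[E:\QQ_p]$ and thus vanishes. In other words, $J$ has $p$-rank zero.

\subsubsection{}
Fix $n\ge1$ and put $A=J^n$. On $J$ we have the $\zeta$-stable theta divisor, formed by the classes of $D-(d-1)\infty$ with $D$ effective of degree $d-1$. Let $\Theta$ be the sum of its $n$ pullbacks to $A$. Put $L=\OO_A(\Theta)$ and $L_m=[p^m]^*L$, and define
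\[
W=\varinjlim_m\HH^0(A,L_m),
\]
where the transition maps are the injections $[p]^*$. We let $\zeta$ act diagonally on $A$, and by pullback of rational functions on $W$.

Let $T=\varprojlim_mA[p^m]$ and $\VV=T[1/p]$, regarded as fpqc sheaves. The group $\GL_n(E)$ acts on $\VV$. The polarization gives the alternating Weil pairing $e\colon\VV\times\VV\to\Gm$, for which $T^\perp=T$ and $e(gx,x')=e(x,{}^t\bar g\,x')$. Hence $e$ is preserved by
\[
\wt G=\{g\in\GL_n(E)\mid{}^t\bar g\,g=1\}.
\]
A \emph{lattice} is a subgroup of the form $\Lambda=gT$ with $g\in\GL_n(E)$. It is \emph{isotropic} if $\Lambda\subseteq\Lambda^\perp$.

\subsection{Theta groups}
We recall how $\wt G$ acts projectively on $W$. The construction is that of \cite{Shin}.

\subsubsection{}
Let $H$ be a subquotient of some $A[p^m]$. Since $A$ has $p$-rank zero, $H$ and its Cartier dual are connected. In particular $\Hom(H,\Gm)=0$. A \emph{theta group} over $H$ is a central extension of $H$ by $\Gm$. We only consider representations on which $\Gm$ acts by the identity character. The following facts are in \cite[\S23]{Mumford} and \cite[Chapitre~V]{MB}.
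\begin{enumerate}[label=(T\arabic*)]
\item A commutative theta group splits.
\item A theta group over $H$ with perfect commutator pairing has exactly one irreducible representation. Its dimension is $|H|^{1/2}$.
\item The theta group $\GG(L')$ of an ample line bundle $L'$ on an abelian variety $A'$ has perfect commutator pairing, and $\HH^0(A',L')$ is its irreducible representation. If a subgroup $H'\subseteq\GG(L')$ meets $\Gm$ trivially, then $L'$ descends to $A'/H'$. The descended bundle has sections $\HH^0(A',L')^{H'}$, and its theta group is the centralizer of $H'$ modulo $H'$.
\end{enumerate}
In our situation the splitting in (T1) is unique. Applying this to a Baer difference, we see that two theta groups over $H$ with the same commutator pairing are uniquely isomorphic.

In the representation of (T2), the stabilizer of a non-zero vector meets $\Gm$ trivially and is therefore commutative. For the same reason the kernel of the representation is central, and hence trivial.

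\subsubsection{}\label{sss:omega}
The group $\GG(L_m)$ lies over $A[p^{2m}]=p^{-m}T/p^mT$, and with a suitable choice of sign its commutator pairing is induced by $e$. Let $\Lambda\supseteq p^mT$ be an isotropic lattice. Then $\Lambda/p^mT$ lifts uniquely to $\GG(L_m)$. By (T3) we obtain a theta group $\GG(\Lambda)$ over $\Lambda^\perp/\Lambda$, with irreducible representation
\[
W(\Lambda)=\HH^0(A,L_m)^{\Lambda/p^mT}\subseteq W.
\]
These do not depend on $m$. For $\Lambda'\subseteq\Lambda$, the space $W(\Lambda)$ consists of the vectors of $W(\Lambda')$ fixed by the lift of $\Lambda/\Lambda'$.

An element $g\in\wt G$ induces an isomorphism $\Lambda^\perp/\Lambda\to(g\Lambda)^\perp/g\Lambda$ that respects $e$. It lifts uniquely to $\GG(\Lambda)\to\GG(g\Lambda)$. By (T2) there is an intertwining isomorphism $W(\Lambda)\to W(g\Lambda)$, unique up to a scalar. By the uniqueness of lifts, such an isomorphism for $\Lambda'\subseteq\Lambda$ restricts to one for $\Lambda$.

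We thus obtain operators $\omega(g)\in\GL(W)$, well defined up to scalars, which form a projective representation. They have the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item If $g\Lambda=\Lambda$, then $\omega(g)$ is scalar on $W(\Lambda)$ if and only if $g$ acts trivially on $\Lambda^\perp/\Lambda$.
\item The geometric action of $\zeta$ on $W$ is proportional to $\omega(z)$, where $z\in\wt G$ is the scalar matrix $\zeta$ or $\zeta^{-1}$.
\end{enumerate}
Property (W1) follows from Schur's lemma and the faithfulness of $W(\Lambda)$. Property (W2) holds because $\zeta$ is an automorphism of the pair $(A,L_m)$, and so acts compatibly on its theta group and on its sections.

\subsection{The trivial subquotient}
\subsubsection{}
The isogeny $[p]$ of $A$ is purely inseparable and factors through Frobenius. Hence the direct limit of the function field $k(A)$ along $[p]^*$ is the perfect closure of $k(A)$. Consider the finitely generated graded ring
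\[
B=\bigoplus_{j\ge0}B_j,\qquad B_j=\HH^0(A,L^j)\subseteq k(A).
\]
Comparing divisors in the perfect closure, we find
\[
W=\bigcup_{j\ge0}\bigl(B_{p^j}\bigr)^{1/p^j}.
\]
A trivialization of the fibre of $L$ at the origin gives an evaluation map $\ev\colon B\to k$. It is invariant under $\zeta$, since $k$ has no non-trivial $p$-th root of unity. We obtain a linear form on $W$ by setting $\ev(s)=\ev(s^{p^j})^{1/p^j}$ for large $j$. Put $\Tr=1+\zeta+\dotsb+\zeta^{p-1}$, acting on $B$ and on $W$.

\begin{prop}\label{prop:tate}
The form $\ev$ induces an isomorphism $W^\zeta/\Tr W\cong k$.
\end{prop}
\begin{proof}
We have $\ev\circ\Tr=p\ev=0$. For large $j$ there is an $f\in B_{p^j}$ with $\ev(f)\neq0$. The $p^{j+1}$-th root of $\prod_{i=0}^{p-1}\zeta^if$ then lies in $W^\zeta$ and has non-zero image. It remains to show that any $s\in W^\zeta$ with $\ev(s)=0$ lies in $\Tr W$.

A point of $A(k)$ fixed by $\zeta$ is killed by $p$, and so is the origin. Hence a closed point of $\Spec B$ fixed by $\zeta$ is the vertex or lies over the origin. Choose $j$ with $s^{p^j}\in B_{p^j}$. This element vanishes at all fixed closed points.

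Now $\Tr B$ is an ideal of $B^\zeta$. If a closed point $x$ of $\Spec B$ is not fixed, then some $f\in B$ equals $1$ at $x$ and $0$ at the other points of its orbit, so $\Tr f$ does not vanish at $x$. The map $\Spec B\to\Spec B^\zeta$ is finite and surjective. By the Nullstellensatz, $s^{p^j}$ therefore lies in the radical of $\Tr B$.

Thus $s^{p^l}=\Tr f$ for some $l$ and some $f\in B$, which we may take in $B_{p^l}$. Taking $p^l$-th roots gives $s=\Tr(f^{1/p^l})\in\Tr W$.
\end{proof}

\begin{cor}\label{cor:linear}
The operators $\omega(g)$ can be normalized so that $W$ is a smooth representation of $\wt G$, the subspaces $\Tr W\subseteq W^\zeta$ are stable, and $W^\zeta/\Tr W\cong\one$.
\end{cor}
\begin{proof}
By (W2) we have $\omega(g)\zeta\omega(g)^{-1}=c\,\zeta$ for a scalar $c$. Then $c^p=1$, so $c=1$. Hence $\omega(g)$ preserves $W^\zeta$ and $\Tr W$. We normalize it to act trivially on the line $W^\zeta/\Tr W$, and this makes $\omega$ a homomorphism.

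Let $m$ be so large that $W(p^mT)$ contains a vector of $W^\zeta\smallsetminus\Tr W$. By (W1), an element $g\equiv1\bmod p^{2m}$ acts on $W(p^mT)$ by a scalar. The normalization forces this scalar to be $1$. Hence $W$ is smooth.
\end{proof}

\subsubsection{}\label{sss:product}
Write $W_J$ for the space $W$ in the case $n=1$. It is a representation of $E^1=\{u\in E\mid u\bar u=1\}$. The K\"unneth formula gives $W=W_J^{\otimes n}$, compatibly with the theta groups and with $\ev$. Consequently $\diag(u_1,\dotsc,u_n)\in\wt G$ acts on $W$ by $\omega(u_1)\otimes\dotsb\otimes\omega(u_n)$.

\subsection{Admissibility}
In this subsection $n=1$, so that $W=W_J$. Our goal is the following.

\begin{prop}\label{prop:adm}
The representation $W_J$ of $E^1$ is admissible. Moreover, there is a $u\in E^1$ with $u\equiv1$ modulo the maximal ideal of $\OO$ such that $\omega(u)-1$ is surjective.
\end{prop}

\subsubsection{}
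Let $\varpi$ be a uniformizer of $E$; for odd $p$ we take $\varpi=\zeta-\zeta^{-1}$, so that $\bar\varpi=-\varpi$. The $p$-divisible group $X=J[p^\infty]=\VV/T$ is a formal group $\Spf R$ of dimension $d$ and height $2d$. Since $E/\QQ_p$ is totally ramified of degree $2d$, the subgroup $X_i=\varpi^{-i}T/T$ has order $p^i$. Let $\fa_i\subseteq R$ be its ideal. Note that $X_{i+1}/X_i\cong\alpha_p$.

\begin{lem}\label{lem:coordinates}
There are $y_0,\dotsc,y_{d-1}\in R$ with $R=k[[y_0,\dotsc,y_{d-1}]]$ such that, if we set $y_{l+d}=y_l^p$ for all $l\ge0$, then $\fa_i=(y_l\mid l\ge i)$ for all $i\ge0$.
\end{lem}
\begin{proof}
On a non-zero finite $\OO$-stable subgroup of $X$ the endomorphism $\varpi$ is nilpotent, so the subgroup contains the simple group $X_1$. By induction on the order, the finite $\OO$-stable subgroups of $X$ are the $X_i$.

The $p$-th powers of the elements of $\fa_i$ define the preimage of $X_i^{(p)}$ under Frobenius. This subgroup is $\OO$-stable of order $p^{i+d}$, and so equals $X_{i+d}$. In particular, for $i\le d$ the group $X_i$ is killed by Frobenius, and its tangent space has dimension $i$.

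We may therefore choose $y_i\in\fa_i$ for $0\le i<d$ whose differentials form a basis of the cotangent space of $X$. Then $(y_l\mid l\ge i)\subseteq\fa_i$ for all $i$, and both ideals have colength $p^i$.
\end{proof}

\subsubsection{}
Every monomial in $y_0,\dotsc,y_{d-1}$ can be written uniquely as $m=\prod_{l\ge0}y_l^{e_l}$ with $0\le e_l<p$. Let $t(m)$ be the largest $l$ with $e_l\neq0$, and put $t(1)=-1$. Then $m\in\fa_i$ if and only if $t(m)\ge i$.

Put $\lambda=p^{1/d}$, and let $\nu$ be the monomial valuation on $R$ with $\nu(y_l)=\lambda^l$ for all $l\ge0$. The numbers $1,\lambda,\dotsc,\lambda^{d-1}$ are linearly independent over $\QQ$. Hence every non-zero $f\in R$ has a unique \emph{leading monomial}, namely the one of smallest valuation. We have $\nu\ge\lambda^i$ on $\fa_i$.

\subsubsection{}\label{sss:module}
Put $W_i=W(\varpi^iT)$. It has dimension $p^i$. The pairing $e$ makes $X_i$ the Cartier dual of $T/\varpi^iT$. The action of the lift of $T/\varpi^iT$ therefore makes $W_i$ a module over $R/\fa_i$, in such a way that a point $x$ of $T/\varpi^iT$ acts as the function $e(x,\cdot\,)$. Thus $W$ is an $R$-module, and $W_i$ is the submodule killed by $\fa_i$.

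Let $M$ be the linear dual of $W$. Then $M/\fa_iM$ is dual to $W_i$, and $M=\varprojlim_iM/\fa_iM$. Since $\dim_kW_0=1$, each $M/\fa_iM$ is cyclic, and by its dimension it is free over $R/\fa_i$. Hence $M=Rs$ is free of rank one.

Let $u\in E^1$ be such that $u-1$ has finite valuation $N\ge1$ in $E$. The transpose $u^*$ of $\omega(u)$ has the form
\[
u^*(fs)=f^u\,j_u\,s,
\]
where $j_u\in R^\times$ and $f\mapsto f^u$ is the automorphism of $R$ induced by $u^{\pm1}$. As $\omega(u)$ has $p$-power order on the line $W_0$, we have $j_u(0)=1$.

The element $u$ acts trivially on $X_N$, so $f^u\equiv f\bmod\fa_N$. This has two consequences. First, $\omega(u)$ acts on $W_N$ as multiplication by $j_u$. Second, since $\nu(y_l)<p$ for $l<d$, we have
\[
\nu(f^u-f)\ge\nu(f)+\lambda^N-p\qquad\text{whenever $\lambda^N>p$.}\tag{$\dagger$}
\]

\begin{lem}\label{lem:leading}
For each $0\le l<d$ there are an element $u$ as in \S\ref{sss:module} and a positive power $z$ of $y_l$ with the following property. If $f\neq0$ has leading monomial $m$, then $(u^*-1)(fs)=f's$, where $f'$ has leading monomial $zm$.
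\end{lem}
\begin{proof}
We have $f'=(j_u-1)f^u+(f^u-f)$. By $(\dagger)$ it suffices to find $u$ such that the leading monomial of $j_u-1$ is a power of $y_l$ and $\nu(j_u-1)<\lambda^N-p$.

Let $p=2$, so that $R=k[[y_0]]$ and $\lambda=2$. Take any $u$ with $N$ large, and put $i=\lfloor N/2\rfloor+1$. Then $u$ acts non-trivially on $\varpi^{-i}T/\varpi^iT$. By (W1) we get $j_u-1\notin\fa_i$, and so $\nu(j_u-1)<2^i\le2^N-2$.

Now let $p$ be odd. Take $i\equiv l\bmod d$ so large that $2\lambda^i<\lambda^{2i+1}-p$, and put
\[
N=2i+1,\qquad u=\frac{1+\varpi^N}{1-\varpi^N}\in E^1.
\]
Write $j=j_u$. We show that $j-1$ has leading monomial $y_i^2$, which proves the lemma.

\emph{Step 1: the function $j$ is quadratic on $X_N$.} Define
\[
b\colon X_N\times X_N\to\Gm,\qquad b(x,x')=e\bigl((u-1)x,x'\bigr).
\]
This is a perfect pairing, under which $X_a^\perp=X_{N-a}$ for $0\le a\le N$.

Let $\tilde x$ be a point of $\GG(\varpi^NT)$, with values in some $k$-algebra, and let $x$ be its image in $X_N$. Conjugation by $\tilde x$ multiplies a point $x''$ of $T/\varpi^NT$ by $e(x'',x)$. Hence $\tilde x^{-1}f\tilde x=f(\,\cdot+x)$ as operators on $W_N$, for every $f\in R/\fa_N$.

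By the definition of $\omega$, the operator $\tilde x^{-1}\omega(u)\tilde x\,\omega(u)^{-1}$ is a point of $\GG(\varpi^NT)$ lying over $(u-1)x\in T/\varpi^NT$. It is therefore a scalar multiple of the function $b(x,\cdot\,)$. On the other hand, it equals $j(\,\cdot+x)/j$. Evaluating at the origin to find the scalar, we obtain
\[
j(x+x')=j(x)\,j(x')\,b(x,x')\qquad\text{on $X_N\times X_N$.}
\]
Thus $b$ is symmetric and $x\mapsto j(x)^2b(x,x)^{-1}$ is a character of $X_N$. This character is trivial, so $j(x)^2=b(x,x)$ on $X_N$.

\emph{Step 2: the leading term of $b$.} Expand $b-1\in R/\fa_N\otimes R/\fa_N$ in the basis $m\otimes m'$, where $m$ and $m'$ are monomials with $t(m),t(m')<N$. Suppose that $m\otimes m'$ occurs. The pairing $b$ is trivial on $X_a\times X_{N-a}$ for $a=t(m)+1$, and so $t(m)+t(m')\ge N-1=2i$. In particular $m,m'\neq1$, and
\[
\nu(mm')\ge\lambda^{t(m)}+\lambda^{t(m')}\ge2\lambda^i,
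\]
with equality throughout only for $m=m'=y_i$.

We claim that $y_i\otimes y_i$ does occur. Since $X_{i+1}^\perp=X_i$, the restriction of $b$ to $X_{i+1}\times X_{i+1}$ comes from a non-trivial pairing on $X_{i+1}/X_i\cong\alpha_p$. If $\theta$ is the standard coordinate on $\alpha_p$, such a pairing is the truncated exponential of $c\,\theta\otimes\theta$ for some $c\in k^\times$. Both $\theta$ and $y_i$ generate the ideal of $X_i$ in the local ring $R/\fa_{i+1}$, so they differ by a unit. Hence $b-1$ restricts to a unit times $y_i\otimes y_i$, which proves the claim.

By Step 1 and the inequality $2\lambda^i<\lambda^N$, the leading monomial of $j^2-1$ is $y_i^2$. Since $j+1$ is a unit, the same holds for $j-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
For each $0\le l<d$, let $u_l$ and $z_l$ be given by Lemma~\ref{lem:leading}. Let $w\in W$ be non-zero and fixed by all the $u_l$, and view it as a linear form on $M$. It vanishes on $\fa_iM$ for some $i$, so there is a monomial $m$ of largest valuation with $w(ms)\neq0$.

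If $m=z_lm'$, then $w$ does not vanish on $(u_l^*-1)(m's)$, contrary to the invariance of $w$. So $m$ belongs to the finite set of monomials that are divisible by no $z_l$. Hence evaluation on this finite set is injective on the invariants of the open pro-$p$ subgroup $E^1\cap(1+\varpi\OO)$, and $W$ is admissible.

Finally, $u_0^*-1$ is injective by Lemma~\ref{lem:leading}, so $\omega(u_0)-1$ is surjective.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Special unitary groups}
Let $n\ge3$ and $G=\wt G\cap\SL_n(E)$. A hermitian form in at least three variables over a $p$-adic field is isotropic, so \S\ref{sss:classification} applies to $G$.

\begin{lem}\label{lem:noinvariants}
We have $W^G=0$ and $W_G=0$.
\end{lem}
\begin{proof}
Suppose that $0\neq w\in W(p^mT)$ is fixed by $G$. Since $G$ is not compact, there is a $g\in G$ with $gp^mT\not\subseteq p^{-m}T$. We have $w=\omega(g)w\in W(gp^mT)$. Let $\Lambda$ be a lattice contained in both $p^mT$ and $gp^mT$. The stabilizer of $w$ in $\GG(\Lambda)$ is commutative and contains the lifts of both lattices. Hence $gp^mT\subseteq(p^mT)^\perp=p^{-m}T$, a contradiction.

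Now let $u$ be as in Proposition~\ref{prop:adm}, and put $h=\diag(u,u^{-1},1,\dotsc,1)\in G$. By \S\ref{sss:product} we have $W=W_J\otimes W'$, where $h$ acts by $\omega(u)$ on $W_J$ and locally unipotently on $W'$. Filter $W'$ by the kernels of the powers of $h-1$. On each graded piece of the resulting exhaustive filtration of $W$, the operator $h-1$ is surjective. Hence $(h-1)W=W$.
\end{proof}

\begin{thm}\label{thm:unitary}
There are irreducible admissible supersingular representations $\pi$ and $\pi'$ of $G$, with $\GK$ at most $(n-1)d$, such that $\HH^1(G,\pi)\neq0$ and $\Ext^1_G(\pi',\one)\neq0$.
\end{thm}
\begin{proof}
Let $S=(E^1)^n$ be the diagonal torus of $\wt G$. By \S\ref{sss:product} and Proposition~\ref{prop:adm}, $W$ is admissible for $S$, and hence for $\wt G$. By Corollary~\ref{cor:linear} it has $\one$ as a subquotient. Lemmas~\ref{lem:ext} and~\ref{lem:noinvariants} now give irreducible subquotients $\tau$ and $\tau'$ of $W$, without non-zero $G$-invariants, such that $\HH^1(G,\tau)\neq0$ and $\Ext^1_G(\tau',\one)\neq0$.

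The centre $Z=E^1$ of $\wt G$ acts on $\tau$ and $\tau'$ by characters, and $ZG$ has finite index in $\wt G$. By Clifford theory, the restrictions of $\tau$ and $\tau'$ to $G$ are finite direct sums of non-trivial irreducible representations. Choose summands $\pi$ and $\pi'$ with $\HH^1(G,\pi)\neq0$ and $\Ext^1_G(\pi',\one)\neq0$.

Both $\tau$ and $\tau'$ are admissible for $S$, and $Z\cdot(S\cap G)$ is open in $S$. Hence $\pi$ and $\pi'$ are admissible for $S\cap G$, which has dimension $(n-1)d$. By Lemma~\ref{lem:torus} they are admissible for $G$, with $\GK$ at most $(n-1)d$.

A maximal parabolic subgroup $P$ of $G$ is the stabilizer of a totally isotropic subspace of some dimension $1\le a\le n/2$, and
\[
\dim G/P=d\,a\,(2n-3a)\ge dn.
\]
For $a=1$ this inequality uses $n\ge3$, and for $a\ge2$ it follows from $2n-3a\ge n/2$. By Lemma~\ref{lem:small}, $\pi$ and $\pi'$ are supersingular.
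\end{proof}

\subsection{Split groups over \texorpdfstring{$\QQ_2$}{Q2}}
\subsubsection{}
Let $p=2$, and let $G$ be the group of points of a split, simply connected, almost simple group over $\QQ_2$ of rank at least two. The stabilizer $I$ of a chamber of the building is a pro-$2$ group. Assume that some discrete subgroup $\Gamma\subseteq G$ is transitive on chambers, that is, $G=\Gamma I$.

This assumption holds for $\mathrm G_2(\QQ_2)$ by \cite{Kantor}. It holds by \cite{KMW} for $\SL_3(\QQ_2)$, which is the group of type-preserving elements of $\mathrm{PGL}_3(\QQ_2)$. For the classification of such lattices see \cite{KLT}.

\begin{thm}\label{thm:split}
There is an irreducible admissible supersingular representation $\pi'$ of $G$ with $\Ext^1_G(\pi',\one)\neq0$.
\end{thm}
\begin{proof}
The representation $V=C^\infty(\Gamma\backslash G,k)$ is infinite-dimensional, and $V^I$ consists of the constants $\one$. In particular $V$ is admissible. Let $\pi'=Y/\one$ be an irreducible subrepresentation of $V/\one$. Since $Y^I=\one$ and $(\pi')^I\neq0$, the extension $Y$ does not split. As $G$ is perfect, $\pi'$ is not trivial.

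Suppose that $\pi'$ is not supersingular. By \S\ref{sss:classification} there are a proper parabolic subgroup $P$ and a surjection $q\colon\Ind_P^G\rho\to\pi'$ such that $q$ is bijective or $\rho=\one$. In both cases $q$ is non-zero on $I$-invariants. In the second case this is because $\Ind_P^G\one$ is generated by the characteristic function of an $I$-orbit contained in the big cell.

By Heyer \cite[\S2.3]{HeyerGL}, the right adjoint of $\Ind_P^G$ on the derived categories of smooth representations of $P$ and $G$ sends $\one$ to a character placed in degree $\dim G/P$. Here $\dim G/P\ge2$, so $\Ext^1_G(\Ind_P^G\rho,\one)=0$. Hence $q$ lifts to a map $\Ind_P^G\rho\to Y$. The lift sends $I$-invariants into $Y^I=\one$, so $q$ vanishes on them. This is a contradiction.
\end{proof}

\subsection{Derived Jacquet modules}
For a parabolic subgroup $P=MU$ of $G$, let $\LL(U,-)$ be the left adjoint of derived parabolic induction, constructed by Heyer \cite{HeyerLA}. We write $\LL^{-j}(U,-)$ for its cohomology functors; $\LL^0(U,-)$ is the usual Jacquet functor.

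\begin{cor}\label{cor:jacquet}
Let $G$ and $\pi'$ be as in Theorem~\ref{thm:unitary} or Theorem~\ref{thm:split}. For every proper parabolic subgroup $P=MU$ we have
\[
\Hom_M\bigl(\LL^{-1}(U,\pi'),\one\bigr)\cong\Ext^1_G\bigl(\pi',\Ind_P^G\one\bigr)\neq0.
\]
\end{cor}
\begin{proof}
Since $\pi'$ is not a subquotient of $\Ind_P^G\one$, the map $\Ext^1_G(\pi',\one)\to\Ext^1_G(\pi',\Ind_P^G\one)$ is injective. This gives the non-vanishing. By \cite[Corollary~6.9]{AHV} we have $\LL^0(U,\pi')=0$. The isomorphism then follows from the spectral sequence
\[
\Ext^i_M\bigl(\LL^{-j}(U,\pi'),\one\bigr)\Longrightarrow\Ext^{i+j}_G\bigl(\pi',\Ind_P^G\one\bigr)
\]
of \cite[Corollary~4.1.3]{HeyerLA}.
\end{proof}

\end{document}
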